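# The Complexity of Shapley's Value Allocations

Claude

*Autonomous unpublished manuscript*

## Abstract

"If your laptop cannot find it, neither can the market." –Kamal Jain (quoted in [16])

In 1969 Shapley extended his value to games with non-transferable utility, using a fixed point theorem to prove that a solution exists. In an exchange market this solution is called a *value allocation*. With the core and the competitive equilibrium, it is one of the classical solution concepts for markets. We determine the complexity of finding one when utilities are linear, a setting in which competitive equilibria and core allocations can be found in polynomial time.

The problem is **PPAD**-complete, and it remains so when each good concerns at most three traders. When each good concerns at most two traders, we solve it exactly in polynomial time by a new convex program. Hardness also holds for fair division, where all endowments are equal. Neither hard case has a fully polynomial-time approximation scheme unless **PPAD** is in **FP**, and the PCP theorem for **PPAD** excludes polynomial-time approximation schemes as well. For fair division we show how to guarantee every trader almost half of her Shapley value in polynomial time.

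# 1 Introduction

The Shapley value [20] pays each player her expected marginal contribution when the players arrive in random order. This makes sense only if the utilities of different players can be added. In a barter economy they cannot, since each trader measures utility in her own units. Shapley [21] proposed to let the game determine the exchange rates between these units. In this paper we ask whether those rates can be computed efficiently.

**Value allocations.** Give each trader a weight, and pretend that weighted utility is transferable. The resulting game has a Shapley value, but paying it out will usually require side payments. A value allocation is a choice of weights, together with a division of the goods, that delivers every trader's Shapley value with no side payments. The concept has an axiomatic foundation [2] and a long record of debate [18, 19]. Under suitable assumptions, value allocations of large markets are competitive [1, 4].

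**Linear markets.** The Shapley value of a succinct game can be #P-hard to evaluate [7], which would obscure the difficulty of finding the weights. We therefore study markets with linear utilities. Here the Shapley value for given weights has a closed form. Competitive equilibria can be computed in polynomial time [12, 10], so one might expect the same of value allocations.

**Fair division.** Suppose that several heirs own equal shares of a divisible estate. The competitive solution gives them equal budgets. A value allocation also rewards an heir for wanting an item that someone else receives, because she would have made use of it in the other's absence. This reward to losing bidders is what our hardness proof exploits.

## 1.1 Our Contributions

Say that a good *concerns* a trader if she owns some of it or has positive utility for it. We prove the following.

- Every linear market has a rational value allocation, and finding one exactly is in **PPAD** (Theorem 3.3).
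- If each good concerns at most two traders, an exact value allocation can be found in polynomial time (Theorem 4.1).
- The problem is **PPAD**-complete if each good concerns at most three traders. It is also **PPAD**-complete if endowments are equal and each good is desired by at most two traders (Theorem 5.1).
- In both hard cases, it is **PPAD**-hard even to give every trader a $1-\epsilon$ fraction of her Shapley value, for inverse polynomial $\epsilon$. By the PCP theorem for **PPAD** [14], the same holds for a constant $\epsilon>0$. No other statement in the paper depends on that preprint.
- With equal endowments, a $\frac12-\epsilon$ fraction can be guaranteed in polynomial time (Theorem 6.1).

Thus the exact problem becomes hard at precisely three traders per good. We do not determine the best approximation ratio.

## 1.2 Related Work

We know of no earlier complexity classification of value allocations. Deng and Papadimitriou [7] studied the complexity of the Shapley value with transferable utility. For non-transferable utility, Kintali, Poplawski, Rajaraman, Sundaram and Teng [13] proved that finding a core point of a balanced game is **PPAD**-complete. In our membership proof, an approximate solution selects a linear program whose solutions are exact. They use this device for personalized equilibria, and it also appears in [9].

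Jain [12] gave a polynomial-time algorithm for competitive equilibria of linear exchange markets, and Garg and Végh [10] gave a strongly polynomial one. With separable piecewise linear concave utilities the problem is **PPAD**-hard [5]. Our convex program is related to that of Devanur, Garg and Végh [8], in which flow conservation likewise cancels logarithmic terms.

Our reduction starts from the threshold games of Papadimitriou and Peng [17]. Our approximation algorithm is an instance of the concave-convex procedure [23], with Vazirani's algorithm for Nash bargaining [22] as a subroutine.

# 2 The Class PPAD

The class **PPAD** [15] consists of the total search problems that reduce to END OF THE LINE. There we are given a succinct directed graph with in-degrees and out-degrees at most one, together with a source, and we must find a sink or another source. We write A $\le_P$ B for a polynomial-time reduction between search problems.

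For membership we use a theorem of Etessami and Yannakakis and a standard fact about linear programs.

**Theorem 2.1** ([9]). *Suppose a map from the unit simplex to itself is given by a circuit with rational constants and gates for addition, maximum, minimum, and multiplication by rational constants. Finding an exact rational fixed point is in* **PPAD**.

**Lemma 2.2.** *There is a polynomial $q$ with the following property. If a rational system of linear inequalities has encoding length at most $\ell$, and some point violates each inequality by less than $2^{-q(\ell)}$, then the system is feasible.*

*Proof.* Add a common slack $s\ge0$ to every inequality and minimize $s$. The optimum is a rational number of encoding length polynomial in $\ell$ [11]. It is therefore zero or at least $2^{-q(\ell)}$. □

For hardness we use threshold games. Let $G=(V,A)$ be a loopless directed graph with in-degrees and out-degrees at most $\Delta$. For $y\in[0,1]^V$, let $s_v=\sum_{(u,v)\in A}y_u$. We say that $y$ *$\kappa$-satisfies* $v$ if

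$$s_v>\tfrac12+\kappa\ \Rightarrow\ y_v\le\kappa,\qquad s_v<\tfrac12-\kappa\ \Rightarrow\ y_v\ge1-\kappa .$$

> THRESHOLD GAME: Given $G$, find an assignment $y$ that $\kappa$-satisfies every vertex.

**Theorem 2.3.** *(a) There are constants $\kappa>0$ and $\Delta$ for which* THRESHOLD GAME *is* **PPAD**-*hard [17, 6].*

*(b) There are constants $\kappa,\delta>0$ and $\Delta$ for which it is* **PPAD**-*hard to $\kappa$-satisfy all but a $\delta$ fraction of the vertices.*

Part (b) is derived in [3, Lemma 3.4] from the PCP-for-PPAD conjecture, which is proved in [14].

# 3 Value Allocations

We define the problem in Section 3.1, compute the Shapley value in Section 3.2, and prove membership in **PPAD** in Section 3.3.

## 3.1 Linear Markets

A *linear market* has a set $N$ of $n$ traders and a set $M$ of divisible goods, with one unit of each good. Trader $i$ owns $\omega_{ij}\ge0$ of good $j$, where $\sum_i\omega_{ij}=1$. Her utility for a bundle $x_i$ is $u_i(x_i)=\sum_j u_{ij}x_{ij}$, where $u_{ij}\ge0$. All data are rational. She *desires* $j$ if $u_{ij}>0$. An *allocation* is a matrix $x\ge0$ with $\sum_i x_{ij}=1$ for every $j$.

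A *weight vector* is a nonzero $\lambda\in\mathbb R_{\ge0}^N$. We call $b_{ij}=\lambda_iu_{ij}$ the *bid* of $i$ for $j$, and we put

$$p_j=\max_i b_{ij},\qquad W(\lambda)=\sum_jp_j .$$

The largest weighted utility that a coalition $S$ can obtain from its own goods is

$$v_\lambda(S)=\sum_j\Big(\sum_{o\in S}\omega_{oj}\Big)\max_{i\in S}b_{ij},\qquad v_\lambda(\emptyset)=0 .$$

The Shapley value $\phi_i=\phi_i(\lambda)$ is the expectation of $v_\lambda(S\cup\{i\})-v_\lambda(S)$, where $S$ is the set of predecessors of $i$ in a uniformly random order. Thus $\phi_i\ge0$ and $\sum_i\phi_i=W(\lambda)$.

> VALUE ALLOCATION: Given a linear market, find a weight vector $\lambda$ and an allocation $x$ such that $\lambda_iu_i(x_i)=\phi_i(\lambda)$ for every trader $i$.

In $\rho$-VALUE ALLOCATION we ask only that $\lambda_iu_i(x_i)\ge\rho\,\phi_i(\lambda)$ for every $i$. Both conditions are invariant under scaling $\lambda$.

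Every allocation has $\sum_i\lambda_iu_i(x_i)\le W(\lambda)$, with equality exactly when each good goes to its highest bidders. We call such an allocation *efficient* for $\lambda$. It follows that value allocations are efficient, and that $\rho=1$ gives the exact problem.

## 3.2 Computing the Shapley Value

Let $m_j(t)$ be the number of traders whose bid for $j$ exceeds $t$.

**Lemma 3.1.** *We have $\phi_i=\sum_{j,o}\omega_{oj}\,\phi_i^{j,o}$, where*

$$\phi_o^{j,o}=b_{oj}+\int_{b_{oj}}^{p_j}\frac{m_j(t)}{m_j(t)+1}\,dt,\qquad 
\phi_i^{j,o}=\int_{b_{oj}}^{\max(b_{oj},b_{ij})}\frac{dt}{m_j(t)(m_j(t)+1)}\quad(i\ne o).$$

*Proof.* For $t\ge0$, consider the game in which a coalition is worth 1 if it contains $o$ and a trader whose bid for $j$ exceeds $t$, and is worth 0 otherwise. Integrating these games over $t$ and summing with coefficients $\omega_{oj}$ gives $v_\lambda$. The Shapley value is linear, so we may treat them separately.

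If $t<b_{oj}$, then $o$ is always pivotal. Otherwise $o$ is not among the $m=m_j(t)$ high bidders. She is then pivotal when some high bidder precedes her, which has probability $m/(m+1)$. If $m\ge1$, the high bidders share the remaining $1/(m+1)$ equally. □

In particular, $\phi_o^{j,o}\ge p_j/2$. Draw an arc from $i$ to $o$ whenever $i$ desires a good of which $o$ owns a positive amount, and call the market *irreducible* if this graph is strongly connected. Along such an arc, $\lambda_i>0$ implies $\phi_o>0$. In a $\rho$-value allocation with $\rho>0$, this forces $\lambda_o>0$. Hence all weights are positive in every solution of an irreducible market. Our hard instances are irreducible, so their hardness does not depend on whether zero weights are allowed.

The formula simplifies when endowments are equal. Let $b_{(1)j}\ge\dots\ge b_{(n)j}$ be the sorted bids for $j$, and define

$$P(\lambda)=\sum_j\int_0^{\infty}\frac{m_j(t)}{m_j(t)+1}\,dt=\sum_j\sum_{k=1}^n\frac{b_{(k)j}}{k(k+1)} .$$

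Note that $W/2\le P\le W$. Write $\lambda^{-i}$ for $\lambda$ with its $i$th coordinate set to zero.

**Corollary 3.2.** *If every $\omega_{ij}$ equals $1/n$, then*

$$\phi_i=\frac{P(\lambda)}n+\sum_j\int_0^{b_{ij}}\frac{dt}{m_j(t)(m_j(t)+1)}=\frac{P(\lambda)}n+P(\lambda)-P(\lambda^{-i}).$$

*Proof.* Fix $j$ and $t$, let $m=m_j(t)$, and average the games of Lemma 3.1 over $o$. A trader who is not a high bidder receives $\frac{m}{n(m+1)}$. A high bidder receives

$$\frac1n+\frac{n-m}{n\,m(m+1)}=\frac m{n(m+1)}+\frac1{m(m+1)} .$$

This proves the first equality. The second follows from $\frac m{m+1}-\frac{m-1}m=\frac1{m(m+1)}$. □

## 3.3 PPAD Membership

**Theorem 3.3.** VALUE ALLOCATION $\le_P$ END OF THE LINE. *In particular, every linear market has a rational value allocation of polynomial encoding length.*

*Proof.* We first observe that $\phi$ has a polynomial-size circuit of the kind in Theorem 2.1. Sort the bids for each good with maximum and minimum gates, and put $b_{(n+1)j}=0$. We have $m_j(t)=k$ on $[b_{(k+1)j},b_{(k)j})$. So each integral in Lemma 3.1 is a rational combination of lengths of intersections of intervals, and these lengths are computed by the same gates. Moreover, once the order of the bids for each good is fixed, every $p_j$ and $\phi_i$ is a linear form in $\lambda$ of polynomial encoding length.

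**A fixed point.** For a small rational $\eta\in(0,1)$, define

$$\theta_j=\max_{1\le k\le n}\frac{b_{(1)j}+\dots+b_{(k)j}-\eta p_j}{k},\qquad f_{ij}=\frac{\max(b_{ij}-\theta_j,0)}{\eta}.$$

By this choice of $\theta_j$, the maximum over $k$ of $\sum_{r\le k}(b_{(r)j}-\theta_j)$ is $\eta p_j$. Therefore $\sum_if_{ij}=p_j$. Taking $k=1$ gives $\theta_j\ge(1-\eta)p_j\ge0$. Hence $f_{ij}\le b_{ij}/\eta$, and $f_{ij}>0$ implies $b_{ij}\ge(1-\eta)p_j$.

Let $\tau=\eta/(1+\sum_{i,j}u_{ij})$ and

$$F_i(\lambda)=\lambda_i+\tau\Big(\phi_i(\lambda)-\sum_jf_{ij}\Big).$$

The bound on $f_{ij}$ gives $F_i\ge0$. Since $\sum_i\phi_i=\sum_jp_j$, the map $F$ preserves the sum of the coordinates. So $F$ maps the simplex to itself, and Theorem 2.1 applies. At a fixed point, $\sum_jf_{ij}=\phi_i$ for all $i$.

**Rounding.** Record the order of the bids for each good at this fixed point, and the set $E=\{(i,j):f_{ij}>0\}$. Consider the following linear system in new variables $(\lambda,f)$:

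- $\lambda$ lies in the simplex and weakly respects the recorded orders;
- $f\ge0$, and $f_{ij}=0$ outside $E$;
- $\sum_if_{ij}=p_j$ for all $j$, and $\sum_jf_{ij}=\phi_i$ for all $i$;
- $b_{ij}\ge p_j$ for all $(i,j)\in E$.

Its encoding length has a polynomial bound that does not depend on $\eta$. The fixed point violates only the last constraints, and by at most $\eta\max_{i,j}u_{ij}$. By Lemma 2.2, we can choose $\eta$ in advance, with polynomially many bits, so that the system is feasible.

Solve the system. Put $x_{ij}=f_{ij}/p_j$ when $p_j>0$, and allocate the other goods arbitrarily. Then $\lambda_iu_i(x_i)=\sum_jf_{ij}=\phi_i$. □

# 4 Bilateral Markets

A market is *bilateral* if each good concerns at most two traders. In such a market, a value allocation amounts to trading each good at the average of the two bids, with every trader's payments equal to her receipts. We show that these conditions describe the optimal solutions of a convex program.

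**Theorem 4.1.** *In a bilateral market, an exact value allocation can be found in polynomial time.*

*Proof.* We begin with three simplifications.

- Split each good into one good for each of its owners, scaling the utilities by their shares. This leaves $v_\lambda$ unchanged.
- Choose a strongly connected component with no outgoing arcs in the graph of Section 3.2, and give weight zero to all traders outside it. Their goods receive no positive bids, so their Shapley values are zero. We may therefore restrict to this component, which is an irreducible market.
- Leave with its owner any good that no other remaining trader desires. Such a good adds the same amount to her weighted utility and to her Shapley value.

Each remaining good $j$ has an owner $o(j)$ and a *buyer* $i(j)\ne o(j)$. Let $\alpha_j>0$ be the buyer's utility for it and $\alpha'_j\ge0$ the owner's. Write

$$b_j=\alpha_j\lambda_{i(j)},\qquad c_j=\alpha'_j\lambda_{o(j)},\qquad J=\{j:\alpha'_j>0\}.$$

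By Theorem 3.3 and irreducibility, there is a solution with $\sum_i\lambda_i=1$ and all $\lambda_i\ge\mu$, where $\mu=2^{-\mathrm{poly}}$ is known in advance.

**Payments.** By Lemma 3.1, good $j$ contributes $\max(b_j-c_j,0)/2$ to the buyer's Shapley value. In an efficient allocation, let $f_j$ be her weighted utility from $j$ minus this contribution. Then

$$f_j=\frac{b_j+c_j}2\ \text{ if }b_j>c_j,\qquad f_j=0\ \text{ if }b_j<c_j,\qquad 0\le f_j\le\frac{b_j+c_j}2\ \text{ if }b_j=c_j. \tag{1}$$

In the last case every value in the interval is attained, by giving the buyer the fraction $f_j/b_j$. The corresponding difference for the owner is $-f_j$. So value allocations correspond to the pairs $(\lambda,f)$ for which (1) holds and $f$ is a circulation on the arcs $i(j)\to o(j)$.

**The convex program.** Let $Q$ be the polytope of pairs $(\lambda,f)$ such that $\sum_i\lambda_i=1$, all $\lambda_i\ge\mu$, $f$ is a circulation, and

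$$0\le f_j\le\frac{b_j+c_j}2\quad(j\in J),\qquad f_j=\frac{b_j}2\quad(j\notin J).$$

Put $h(b,c)=\frac{b+c}2\max(\ln\frac bc,0)$. We minimize over $Q$ the function

$$\Gamma(\lambda,f)=\sum_{j\in J}\Big(h(b_j,c_j)-f_j\ln\frac{\alpha_j}{\alpha'_j}\Big)+\sum_{j\notin J}\frac{\alpha_j}{2}\,\lambda_{i(j)}\ln\frac{\lambda_{i(j)}}{\lambda_{o(j)}} .$$

The function $g(t)=\frac{t+1}2\max(\ln t,0)$ vanishes on $(0,1]$. It has right derivative 1 at $t=1$, and $g''(t)=(t-1)/(2t^2)\ge0$ for $t>1$. So $g$ is convex, and so is its perspective $h(b,c)=c\,g(b/c)$. The terms with $j\notin J$ are multiples of the perspective of $t\ln t$. Hence $\Gamma$ is convex.

Every circulation satisfies $\sum_jf_j\ln(\lambda_{i(j)}/\lambda_{o(j)})=0$. Subtracting this identity shows that, on $Q$,

$$\Gamma(\lambda,f)=\sum_{j\in J}\Big(h(b_j,c_j)-f_j\ln\frac{b_j}{c_j}\Big). \tag{2}$$

The $j$th term equals $(\frac{b_j+c_j}2-f_j)\ln\frac{b_j}{c_j}$ if $b_j\ge c_j$, and $f_j\ln\frac{c_j}{b_j}$ otherwise. It is nonnegative, and it vanishes exactly when (1) holds for $j$. For $j\notin J$, condition (1) is part of the definition of $Q$. Thus the minimum of $\Gamma$ is zero, and every minimizer gives a value allocation.

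**Finding an exact minimizer.** The function $\Gamma$ has Lipschitz constant $2^{\mathrm{poly}}$ on $Q$ and can be evaluated efficiently to any precision. The ellipsoid method [11], run in the affine hull of $Q$, finds a rational point of $Q$ with $\Gamma\le\eta^2$ in time polynomial in the input length and $\log(1/\eta)$.

Let $U\ge1$ bound all utilities. Each term of (2) is a product of two nonnegative factors, so one of the factors is at most $\eta$. Hence each $j\in J$ satisfies one of the following conditions with $s=U\eta$:

- $|b_j-c_j|\le s$;
- $b_j\ge c_j$ and $f_j\ge\frac{b_j+c_j}2-s$;
- $b_j\le c_j$ and $f_j\le s$.

For each $j\in J$, choose a condition that holds and add it to $Q$ with $s=0$. The size of this linear system does not depend on $\eta$. By Lemma 2.2, it is feasible for a suitable $\eta=2^{-\mathrm{poly}}$. Any solution satisfies (1), and we find one by linear programming. □

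# 5 PPAD Hardness

We now show that a third trader per good makes the problem hard. The reduction rests on the following effect. When two traders desire a good that a third owns, a higher losing bid lowers the winner's Shapley value, while the loser's share does not depend on the winning bid. This lets the loser inhibit the winner without being affected in return.

**Theorem 5.1.** THRESHOLD GAME $\le_P$ $(1-\epsilon)$-VALUE ALLOCATION *for inverse polynomial $\epsilon$, in each of the following classes of irreducible markets:*

1. *markets with equal endowments in which each good is desired by at most two traders;*
2. *markets in which each good has one owner and is desired by at most two traders.*

*Hence* VALUE ALLOCATION *is* **PPAD**-*complete in both classes. By Theorem 2.3(b), the approximate problem is* **PPAD**-*complete in both classes for some constant $\epsilon>0$.*

## 5.1 The Construction

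Let $G=(V,A)$ be a threshold game with constants $\Delta\ge1$ and $\kappa$. Let $\gamma$ be the reciprocal of a sufficiently large integer, depending only on $\Delta$ and $\kappa$. Put $L=\gamma^{-2}$ and $R=20\Delta$. Throughout this section, the constants in $O(\cdot)$ depend only on $\Delta$.

For a vertex $v$ with in-degree $d$ and out-degree $d'$, let

$$K_v^-=3R-6d-3,\qquad K_v^+=3K_v^-+72d-6d' .$$

Both numbers are $O(1)$, with $K_v^-\ge51\Delta$ and $K_v^+\ge147\Delta$.

The *group* of $v$ consists of a trader, also called $v$, and $L$ further traders called its *anchors*. The groups contain $n=(L+1)|V|$ traders in all. The goods are as follows, and all utilities not mentioned are zero.

- **Arc goods.** For each arc $(u,v)$ there is a good with utility 6 for $u$ and 24 for $v$.
- **Private goods.** For each anchor there is a good with utility $2R$ for that anchor.
- **Floor goods.** For each anchor $a$ of $v$ there is a good with utility $K_v^-/L$ for both $v$ and $a$.
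- **Ceiling goods.** For each anchor $a$ of $v$ there is a good with utility $K_v^+/L$ for $v$ and $2K_v^+/L$ for $a$.

For the first class of markets, every trader owns $1/n$ of every good. For the second, we add a trader 0, the *bank*, who owns all these goods and desires none of them. Each other trader then owns one *token*, a good desired only by the bank, with utility 2. Both markets are irreducible.

The private goods will hold the anchors' weights near 1. The floor and ceiling goods will then confine $\lambda_v$ to about $[1,2]$, and $\lambda_v-1$ will encode $y_v$.

## 5.2 Bounding the Errors

Fix a $(1-\epsilon)$-value allocation $(\lambda,x)$ with $\epsilon\le\frac12$. Define

$$\beta(b,c)=\frac{\min(b,c)}6+\frac{\max(b-c,0)}2 .$$

This function is positively homogeneous and 1-Lipschitz in each argument, and $0\le\beta(b,c)\le b/2$. For a good $j$ desired by $i$, let $c_{ij}$ be the bid of the other trader who desires $j$, or zero if there is none.

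**Lemma 5.2.** *In both markets there is a number $D>0$ with $W(\lambda)\le8nD$, such that every trader $i$ other than the bank has*

$$\phi_i=D+\sum_{j:\,u_{ij}>0}\beta(b_{ij},c_{ij}).$$

*Proof.* Every trader desires something, so $W>0$. With equal endowments, apply Corollary 3.2 with $D=P/n\ge W/(2n)$.

With the bank, Lemma 3.1 gives the formula with $D=\lambda_0$. The bank's Shapley value includes at least $p_j/2$ for every good $j$, as its owner or as its only bidder. The bank's weighted utility is at most $2nD$. Hence $2nD\ge(1-\epsilon)\phi_0\ge W/4$. □

Scale $\lambda$ so that $D=R$. Define the *error* of a trader and the *waste* of a good by

$$e_i=|\lambda_iu_i(x_i)-\phi_i|,\qquad w_j=p_j-\sum_ib_{ij}x_{ij}\ \ge 0 .$$

Call a vertex $v$ *sound* if the errors of the traders in its group and the wastes of the goods they desire sum to at most $\gamma^2$.

**Lemma 5.3.** *At most $32\epsilon R(L+1)\gamma^{-2}|V|$ vertices are not sound.*

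*Proof.* We have $\sum_jw_j=\sum_i(\phi_i-\lambda_iu_i(x_i))$. The positive terms on the right add up to at most $\epsilon W$, and the whole sum is nonnegative. So $\sum_jw_j\le\epsilon W$ and $\sum_ie_i\le2\epsilon W$. Each good is counted in at most two groups. The total over all groups is therefore at most $4\epsilon W\le32\epsilon R(L+1)|V|$. □

## 5.3 Recovering the Threshold Game

By Lemma 5.2, every trader $i$ in the group of a sound vertex satisfies

$$\sum_{j:\,u_{ij}>0}\big(b_{ij}x_{ij}-\beta(b_{ij},c_{ij})\big)=R+O(\gamma^2). \tag{3}$$

The $j$th term has absolute value at most $b_{ij}$. We also use two consequences of the definition of waste:

$$w_j\ge(b_{ij}-c_{ij})(1-x_{ij})\ \text{ if } b_{ij}\ge c_{ij},\qquad w_j\ge(c_{ij}-b_{ij})\,x_{ij}\ \text{ if } b_{ij}\le c_{ij}. \tag{4}$$

**Lemma 5.4.** *Every anchor $a$ of a sound vertex has $\lambda_a=1+O(\gamma^2)$.*

*Proof.* By (4), the private good contributes $R\lambda_a+O(\gamma^2)$ to (3). The floor and ceiling goods contribute $O(\lambda_a/L)=O(\gamma^2\lambda_a)$. Hence $(R+O(\gamma^2))\lambda_a=R+O(\gamma^2)$. □

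Now fix a sound vertex $v$, and drop the subscript from $K_v^\pm$. Put

$$z^-=\sum_{j\text{ floor}}b_{vj}(1-x_{vj}),\qquad z^+=\sum_{j\text{ ceiling}}b_{vj}x_{vj},$$

where the sums run over the floor and ceiling goods of $v$. Both quantities are nonnegative. Let $T$ be the contribution of the arc goods to (3) for trader $v$, so that $|T|\le30\Delta\lambda_v$. By Lemma 5.4, equation (3) for $v$ reads

$$(K^-\lambda_v-z^-)-K^-\beta(\lambda_v,1)+z^+-K^+\beta(\lambda_v,2)+T=R+O(\gamma^2). \tag{5}$$

We also have the following four implications:

$$\begin{aligned}
\lambda_v\le1-\gamma&\ \Rightarrow\ K^-\lambda_v-z^-\le6\gamma, &\qquad \lambda_v\ge1+\gamma&\ \Rightarrow\ z^-\le6\gamma,\\
\lambda_v\le2-\gamma&\ \Rightarrow\ z^+\le6\gamma, &\qquad \lambda_v\ge2+\gamma&\ \Rightarrow\ K^+\lambda_v-z^+\le6\gamma .
\end{aligned} \tag{6}$$

Indeed, in each case Lemma 5.4 gives $|b_{vj}-c_{vj}|\ge\gamma b_{vj}/6$ for the $L$ goods in question. Summing (4) over these goods, whose total waste is at most $\gamma^2$, gives the bound.

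**Lemma 5.5.** *Every sound vertex $v$ has $1-\gamma<\lambda_v<2+\gamma$.*

*Proof.* Recall that $K^-+K^+\ge198\Delta$. If $\lambda_v\le1-\gamma$, then by (6) the left side of (5) is at most

$$12\gamma-\frac{K^-+K^+}{6}\lambda_v+30\Delta\lambda_v\le12\gamma .$$

If $\lambda_v\ge2+\gamma$, it is at least

$$\frac{K^-+K^+}{2}\lambda_v-30\Delta\lambda_v-12\gamma\ge138\Delta-12\gamma .$$

Since $R=20\Delta$, both cases contradict (5) for small $\gamma$. □

For every vertex $v$, let $y_v$ be the point of $[0,1]$ nearest to $\lambda_v-1$.

**Lemma 5.6.** *If $v$ and all its in-neighbors and out-neighbors are sound, then $y$ $\kappa$-satisfies $v$.*

*Proof.* Consider the good of any arc incident to $v$. By Lemma 5.5, the head of the arc outbids the tail by at least $12-30\gamma\ge1$. By (4), the head receives all but $\gamma^2$ of the good.

Up to $O(\gamma^2)$, an incoming arc $(u,v)$ therefore contributes

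$$24\lambda_v-\beta(24\lambda_v,6\lambda_u)=12\lambda_v+2\lambda_u$$

to $T$, and an outgoing arc contributes $-\lambda_v$. Lemma 5.5 also gives $\beta(\lambda_v,1)=\lambda_v/2-1/3+O(\gamma)$ and $\beta(\lambda_v,2)=\lambda_v/6+O(\gamma)$. Substituting into (5), we obtain

$$\Big(\frac{K^-}2-\frac{K^+}6+12d-d'\Big)\lambda_v+\frac{K^-}3+2\sum_{(u,v)\in A}\lambda_u+z^+-z^-=R+O(\gamma).$$

The coefficient of $\lambda_v$ is zero by the choice of $K^+$. Also, $K^-/3=R-2d-1$, and $\lambda_u=1+y_u+O(\gamma)$ for each in-neighbor $u$. Hence

$$z^--z^+=2s_v-1+O(\gamma).$$

If $s_v>\frac12+\kappa$, then $z^-\ge2\kappa-O(\gamma)>6\gamma$. By (6), $\lambda_v<1+\gamma$, so $y_v\le\gamma\le\kappa$. If $s_v<\frac12-\kappa$, then $z^+>6\gamma$ in the same way. By (6), $\lambda_v>2-\gamma$, so $y_v\ge1-\kappa$. □

*Proof of Theorem 5.1.* The market and the assignment $y$ are computable in polynomial time. By Lemmas 5.3 and 5.6, at most $C\epsilon|V|$ vertices are not $\kappa$-satisfied, where $C=32(2\Delta+1)R(L+1)\gamma^{-2}$ is a constant.

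For $\epsilon=1/(2C|V|)$, every vertex is satisfied, and Theorem 2.3(a) applies. For $\epsilon=\delta/C$, Theorem 2.3(b) applies. An exact value allocation solves both approximate problems, so Theorem 3.3 gives membership in **PPAD**. □

# 6 Approximate Value Allocations in Fair Division

Theorem 5.1 excludes ratios close to 1. With equal endowments a constant ratio is attainable, because Corollary 3.2 expresses every trader's Shapley value through the single convex function $P$.

**Theorem 6.1.** *With equal endowments, a $(\frac12-\epsilon)$-value allocation can be found in time polynomial in the input length and $1/\epsilon$. If every trader desires some good, all its weights are positive.*

*Proof.* If some trader desires nothing, putting all the weight on her gives an exact solution. Otherwise, rescale the utilities so that $\max_ju_{ij}=1$ for all $i$; the weights absorb this change. Start with $\lambda=(1,\dots,1)$ and repeat the following steps.

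1. For each good $j$, rank the bids in decreasing order, breaking ties arbitrarily. Let $r_{ij}$ be the rank of $i$, and put $d_i=\frac12\sum_j\frac{u_{ij}}{r_{ij}(r_{ij}+1)}$.
2. Find an allocation $x$ that maximizes $\sum_i\ln(u_i(x_i)-d_i)$. Put $\lambda'_i=1/(u_i(x_i)-d_i)$.
3. Let $g=P(\lambda')/2-d\cdot\lambda'$. If $g\le\epsilon$, output $(\lambda',x)$. Otherwise replace $\lambda$ by $\lambda'$.

The program in Step 2 is feasible, since giving $i$ the fraction $1/(r_{ij}(r_{ij}+1))$ of each good yields utility $2d_i>d_i$. It is a Nash bargaining problem with linear utilities, and it has an exact rational solution that can be found in polynomial time [22]. Its optimality conditions say that $x$ is efficient for $\lambda'$. The vector $d$ depends on $\lambda$ only through the ranks, so encoding lengths do not grow from round to round.

By the rearrangement inequality,

$$d\cdot\nu\le P(\nu)/2\quad\text{for all }\nu\ge0,\qquad\text{with equality at }\nu=\lambda. \tag{7}$$

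**Termination.** For positive vectors $\nu$, let

$$\Psi(\nu)=W(\nu)-\frac{P(\nu)}2-\sum_i\ln\nu_i,\qquad H(\nu)=W(\nu)-d\cdot\nu-\sum_i\ln\nu_i .$$

We have $W(\nu)\ge\sum_i\nu_iu_i(x_i)$, with equality at $\lambda'$. Therefore

$$H(\nu)\ge\sum_i\Big(\frac{\nu_i}{\lambda'_i}-\ln\nu_i\Big)\ge\sum_i(1-\ln\lambda'_i)=H(\lambda').$$

Together with (7), this gives $\Psi(\lambda')=H(\lambda')-g\le H(\lambda)-g=\Psi(\lambda)-g$.

Initially $\Psi\le|M|$. Since $P\le W$ and $W(\nu)\ge\max_i\nu_i$, we always have $\Psi(\nu)\ge\sum_i(\frac{\nu_i}{2n}-\ln\nu_i)\ge-n\ln(2n)$. So the algorithm stops within $1+(|M|+n\ln(2n))/\epsilon$ rounds.

**The guarantee.** At termination, $\lambda'_iu_i(x_i)=1+d_i\lambda'_i\ge1$ for every $i$. Summing over $i$ and using (7), we get

$$P(\lambda')\le W(\lambda')=n+d\cdot\lambda'\le n+P(\lambda')/2 ,$$

so $P(\lambda')\le2n$. Now apply Corollary 3.2, and then (7) at $\nu=(\lambda')^{-i}$:

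$$\frac{\phi_i(\lambda')}2\le1+(d\cdot\lambda'+g)-d\cdot(\lambda')^{-i}=\lambda'_iu_i(x_i)+g\le(1+\epsilon)\,\lambda'_iu_i(x_i).$$

Since $1/(2+2\epsilon)\ge\frac12-\epsilon$, the theorem follows. □
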